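# The $R(S^1)$-graded TR-groups of $\mathbb F_p$ from Euler classes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Gerhardt's computation of $\mathrm{TR}^n_\alpha(\mathbb F_p;p)$ for all primes $p$, all $n$, and all virtual complex representations $\alpha$ of the circle. The only computational input is Bökstedt periodicity, in the form of the rings $\pi_*\mathrm{THH}(\mathbb F_p)$ and $\pi_*\mathrm{THH}(\mathbb F_p)^{hS^1}$. One formula for Euler classes then determines both the groups and the maps in the theorem.

## 1. Statement and context

Fix a prime $p$. Let $\mathbb T=S^1$, and let $T$ be the genuine $\mathbb T$-spectrum $\mathrm{THH}(\mathbb F_p)$. For $\alpha\in R(\mathbb T)$, write $|\alpha|$ for its complex dimension. Put $\alpha'=\rho_p^*(\alpha^{C_p})$, where $\rho_p:\mathbb T\to\mathbb T/C_p$ is the $p$th root isomorphism. Set
$$\mathrm{TR}^j_\alpha=[S^\alpha,T]^{C_{p^{j-1}}}\quad(j\ge1),\qquad \mathrm{TR}^0_\alpha=0.$$
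The restriction map $R$ and the map $\hat\Gamma_j$ to the $C_{p^j}$-Tate construction are recalled in §2. The symbol $\doteq$ means equality up to a unit.

**Theorem 1** (Gerhardt [G, Theorem 1.1]). *Let $j\ge1$, $\alpha\in R(\mathbb T)$ and $r=\min(j,|\alpha|+1)$. The target of $\hat\Gamma_j$ on $\mathrm{TR}^j_\alpha$ is isomorphic to $\mathbb Z/p^j$, and the following hold.*

*(a) If $r\ge1$, there is a pullback square*
$$\begin{array}{ccc}
\mathrm{TR}^j_\alpha&\xrightarrow{\ R\ }&\mathrm{TR}^{j-1}_{\alpha'}\\
{\scriptstyle\hat\Gamma_j}\big\downarrow&&\big\downarrow{\scriptstyle\hat\Gamma_{j-1}}\\
\mathbb Z/p^j&\xrightarrow{\ h\ }&\mathbb Z/p^{j-1}
\end{array}\qquad\text{with } h(1)\doteq p^{r-1}.$$

*(b) If $r<1$, then $R$ is an isomorphism and $\hat\Gamma_j=\phi\,\hat\Gamma_{j-1}R$, where $\phi:\mathbb Z/p^{j-1}\to\mathbb Z/p^j$ has $\phi(1)\doteq p^{1-r}$.*

For $j=1$ this says that $\mathrm{TR}^1_\alpha$ is $\mathbb Z/p$ if $r=1$ and zero otherwise, and that $\hat\Gamma_1$ is injective. Write $\alpha^{(k)}$ for the $k$-fold prime of $\alpha$. Applying the theorem to $\alpha^{(n-j)}$ for $j=1,\dots,n$ gives exactly Gerhardt's iterated pullback. In §4 we also deduce her decomposition into cyclic groups [G, Theorem 1.2].

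### Previous work

Hesselholt and Madsen [HM] computed these groups in integer degrees and in degrees $q-V$, with $V$ an actual representation.

Gerhardt's proof of the general case runs three spectral sequences twisted by $\alpha$, importing their differentials and extensions from [HM]. It then finds $\hat\Gamma_j$ by descending from high degrees. That step uses the integer-graded TR-rings and an extension to virtual representations of the comparison theorem [HM, Addendum 9.1].

Angeltveit and Gerhardt [AG] organized such computations in a spectral sequence from homotopy orbits to TR, and treated odd degrees as well. The simplest later treatment I know is Sulyma's [S], written for TF of perfectoid rings. It runs a spectral sequence of the same kind using Euler and Thom classes, and builds on the theory of Nikolaus and Scholze [NS]. I describe the literature other than [G] from memory.

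### What is new

The contribution is a proof resting on one formula: *the Euler class of the character $z\mapsto z^{p^k}$ is $p^kt$, up to a unit.* A divisibility argument proves this formula. It gives all the homotopy fixed point and Tate groups. It also makes an Euler class nilpotent, which forces the behaviour of $\hat\Gamma_j$.

- Compared with [G], [AG] and [S], there are no spectral sequence differentials or extension problems to resolve. We assume neither the integer-graded TR-groups nor any range in which $\hat\Gamma$ is an isomorphism.
- A proof assembled from [NS] would quote the Tate orbit lemma and the calculation of the cyclotomic Frobenius. We quote neither. The short proof of Lemma 4 replaces both.

Several individual devices are known. The use of square (2) below as a pullback is Gerhardt's. Lemma 2 is the usual Thom isomorphism, and Euler and Thom classes were applied to this problem in [S]. The conclusion of Lemma 4 is known from [NS], and the last step of its proof, factoring $p$, is adapted from there.

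## 2. Definitions and the input

The formal setup is standard [HM, §2]. For a $\mathbb T$-spectrum $X$, $\alpha\in R(\mathbb T)$ and $q\in\mathbb Z$, write
$$X^j_{\alpha+q}=[S^\alpha\wedge S^q,X]^{C_{p^{j-1}}},\qquad X^0_{\alpha+q}=0.$$
Thus $T^j_\alpha=\mathrm{TR}^j_\alpha$. A subscript $*$ ranges over the integers. For a ring spectrum these groups form a graded ring, and "unit" means an invertible homogeneous element of any degree.

Let $\lambda_m$ be the character $z\mapsto z^m$. Its Euler class $a_m:S^0\to S^{\lambda_m}$ defines an element of degree $-\lambda_m$ in every ring spectrum. Put $E=S(\infty\lambda_1)$ and $\tilde E=S^{\infty\lambda_1}$. There is a cofibre sequence $E_+\to S^0\to\tilde E$, and smashing with $\tilde E$ inverts $a_1$.

Put $\Phi X=\rho_p^*(\tilde E\wedge X)^{C_p}$. A finite $p$-subgroup of $\mathbb T$ acts freely on $V\setminus V^{C_p}$ for every representation $V$. So over such a subgroup, $S^{V^{C_p}}\to S^V$ becomes an equivalence after smashing with $\tilde E$. This gives a natural multiplicative identification
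$$(\tilde E\wedge X)^j_{\alpha+q}\cong(\Phi X)^{j-1}_{\alpha'+q},\qquad\text{under which } a_p\mapsto a_1. \tag{1}$$

The cyclotomic structure identifies the ring spectra $\Phi T$ and $T$, compatibly over all the subgroups $C_{p^k}$. Define
$$B=F(E_+,T),\qquad P=\Phi B.$$
Let $\Gamma:T\to B$ be the canonical ring map. Let $\hat\Gamma=\Phi\Gamma:T\to P$, a ring map over each $C_{p^k}$. By (1), $P^j_\alpha$ is $\pi_0$ of the $C_{p^j}$-Tate construction on $T\wedge S^{-\beta}$, for any $\beta$ with $\beta'=\alpha$. The map $\hat\Gamma_j$ of Theorem 1 is the induced map $T^j_\alpha\to P^j_\alpha$.

Since $\Gamma$ is a nonequivariant equivalence, $E_+\wedge\Gamma$ is an equivalence. Hence the left square below is homotopy cartesian. By (1) it induces the right square, which defines $R$ and $R^h$.
$$\begin{array}{ccc}
T&\longrightarrow&\tilde E\wedge T\\
\big\downarrow&&\big\downarrow\\
B&\longrightarrow&\tilde E\wedge B
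\end{array}
\qquad\qquad
\begin{array}{ccc}
T^j_\alpha&\xrightarrow{\ R\ }&T^{j-1}_{\alpha'}\\
{\scriptstyle\Gamma}\big\downarrow&&\big\downarrow{\scriptstyle\hat\Gamma_{j-1}}\\
B^j_\alpha&\xrightarrow{\ R^h\ }&P^{j-1}_{\alpha'}
\end{array}\tag{2}$$

We quote one computation.

**Bökstedt periodicity** ([B]; both statements are in [NS, §IV.4]). *There are isomorphisms of graded rings*
$$\pi_*T=\mathbb F_p[\sigma],\qquad A:=\pi_*T^{h\mathbb T}=\mathbb Z_p[\sigma,t]/(\sigma t-p),$$
*with $\deg\sigma=2$ and $\deg t=-2$.*

This statement involves no representations, no finite subgroups and no cyclotomic structure. Note that $A=\pi_*^{\mathbb T}B$ is a domain, with $A_0=\mathbb Z_p$, $A_{-2}=\mathbb Z_p\,t$ and $A[t^{-1}]=\mathbb Z_p[t^{\pm1}]$.

## 3. Proof of Theorem 1

**Lemma 2.** *For every $\alpha\in R(\mathbb T)$ there is a unit $u_\alpha\in\pi^{\mathbb T}_{\alpha-2|\alpha|}B$.*

*Proof.* Put $\gamma=\alpha-2|\alpha|$, so that $S^\gamma$ is nonequivariantly $S^0$. Like $E_+$, the spectrum $E_+\wedge S^\gamma$ has one free cell $\mathbb T_+\wedge S^{2k}$ for each $k\ge0$. The class $1\in\pi_0T$ defines a map from the bottom cell to $T$. This extends over all the cells, because the obstructions lie in $\pi_{2k-1}T=0$. Let $u_\alpha:S^\gamma\to B$ be the adjoint of an extension.

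Multiplication by $u_\alpha$ is a nonequivariant equivalence $S^\gamma\wedge B\to B$. Both sides are of the form $F(E_+,-)$, since $S^\gamma$ is invertible. So it is an equivariant equivalence, and $u_\alpha$ is a unit. ∎

**Lemma 3.** *For $k\ge0$ we have $a_{p^k}\doteq p^kt$ in the $\mathbb T$-equivariant homotopy of $B$. Moreover,*
$$B^{k+1}_*=A/(p^kt),\qquad P^k_*\cong(\mathbb Z/p^k)[t^{\pm1}],$$
*and $R^h:B^{k+1}_*\to P^k_*$ is the localization that inverts $t$.*

*Proof.* Write $u_{\lambda_{p^k}}a_{p^k}=c_kt\in A_{-2}$, with $c_k\in\mathbb Z_p$. Map the cofibre sequence $(\mathbb T/C_{p^k})_+\to S^0\to S^{\lambda_{p^k}}$ into $B$. By Lemma 2, the result is the Gysin sequence
$$A_{q+2}\xrightarrow{\ c_kt\ }A_q\longrightarrow B^{k+1}_q\longrightarrow A_{q+1}\xrightarrow{\ c_kt\ }A_{q-1}. \tag{3}$$
Take $k=0$ and $q=-2$. Since $B^1_{-2}=\pi_{-2}T=0$, the number $c_0$ is a unit, so $a_1\doteq t$. Smashing $B$ with $\tilde E$ therefore inverts $t$, and (1) gives $P^k_*=B^{k+1}_*[t^{-1}]$ for all $k$.

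*First, $p^k$ divides $c_k$.* For $k\ge1$ we have $a_{p^k}=f\circ a_{p^{k-1}}$, where $f:S^{\lambda_{p^{k-1}}}\to S^{\lambda_{p^k}}$ is $z\mapsto z^p$. After multiplication by a unit from Lemma 2, the class of $f$ lies in $A_0=\mathbb Z_p$. It vanishes in $\pi_0T=\mathbb F_p$, because $f$ has mapping degree $p$. So it is divisible by $p$. Hence $pc_{k-1}$ divides $c_k$, and the claim follows by induction.

*Second, $c_k$ divides $p^k$.* The kernel of $R:T^i_0\to T^{i-1}_0$ is a quotient of
$$(E_+\wedge T)^i_0=\pi_0(T_{hC_{p^{i-1}}})=\mathbb F_p.$$
By induction, $p^k=0$ in $T^k_0$. Applying the ring map $\hat\Gamma$ gives $p^k=0$ in $P^k_0$. On the other hand, (3) embeds $A/(c_kt)$ in $B^{k+1}_*$. Inverting $t$ then embeds $\mathbb Z_p/c_k$ in $P^k_0$, which proves the claim.

Thus $c_k\doteq p^k$. Since $A$ is a domain, (3) gives $B^{k+1}_*=A/(p^kt)$. Inverting $t$ gives $P^k_*$. ∎

**Lemma 4.** *For each $j\ge1$ there is a map of $C_{p^{j-1}}$-ring spectra $\varphi:B\to P$ such that $\hat\Gamma=\varphi\Gamma$ and $\varphi(\sigma)$ is a unit.*

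*Proof.* The assertion passes to subgroups, so we may assume $j\ge2$. By Lemma 3, $a_p^{\,j}\doteq p^jt^j=0$ in the graded ring $B^{j+1}$. Applying $R^h$ and (1) gives
$$a_1^{\,j}=0\quad\text{in the graded ring }P^j.$$

Now work over $C_{p^{j-1}}$. The spectrum $F(\tilde E,P)$ is the homotopy limit of the spectra $S^{-m\lambda_1}\wedge P$ along multiplication by $a_1$. Any $j$ consecutive maps in this tower compose to zero, so the limit is contractible. Hence $P\to F(E_+,P)$ is an equivalence. Define
$$\varphi:\ B=F(E_+,T)\xrightarrow{\ F(E_+,\hat\Gamma)\ }F(E_+,P)\simeq P.$$
This is a ring map, and $\varphi\Gamma=\hat\Gamma$ by naturality.

By Lemma 3, every homogeneous element of $P^j_*$ is a unit or a multiple of $p$. The element $\varphi(t)\doteq a_1$ is nilpotent, so it is a multiple of $p$. If $\varphi(\sigma)$ were also a multiple of $p$, then $p=\varphi(\sigma)\varphi(t)$ would be a multiple of $p^2$ in $\mathbb Z/p^j$. This is false for $j\ge2$, so $\varphi(\sigma)$ is a unit. ∎

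**Proof of Theorem 1.** Put $d=|\alpha|$ and $u=u_\alpha$. The elements
$$R^h(u)\,R^h(t)^{-d}\in P^{j-1}_{\alpha'},\qquad \varphi(u)\,\varphi(\sigma)^d\in P^j_\alpha$$
are units. Multiplication by them, together with Lemma 3, gives identifications
$$P^{j-1}_{\alpha'}\cong\mathbb Z/p^{j-1},\qquad P^{j-1}_{\alpha'+1}=0,\qquad P^j_\alpha\cong\mathbb Z/p^j.$$
The Mayer–Vietoris sequence of (2) therefore reads
$$0\to T^j_\alpha\to B^j_\alpha\oplus T^{j-1}_{\alpha'}\to P^{j-1}_{\alpha'}.$$
So the square of groups in (2) is a pullback.

By Lemmas 2 and 3, $B^j_\alpha=u\cdot\big(A/(p^{j-1}t)\big)_{2d}$. This group is cyclic, and the relation $\sigma t=p$ gives the images of its generator under the identifications above.

| | generator | order | image under $R^h$ | image under $\varphi$ |
|---|---|---|---|---|
| $d\ge0$ | $u\sigma^d$ | $p^j$ | $p^d$ | $1$ |
| $d<0$ | $ut^{-d}$ | $p^{j-1}$ | $1$ | $p^{-d}$ |

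If $d\ge0$, that is $r\ge1$, then $\varphi:B^j_\alpha\to P^j_\alpha$ is an isomorphism. Use it to replace $B^j_\alpha$ by $P^j_\alpha$ in (2). The left map becomes $\varphi\Gamma=\hat\Gamma_j$. The bottom map sends $1$ to $p^d$, which equals $p^{r-1}$ in $\mathbb Z/p^{j-1}$. This proves (a).

If $d<0$, then $R^h$ is an isomorphism, and so is its pullback $R$. Therefore
$$\hat\Gamma_j=\varphi\Gamma=\varphi\,(R^h)^{-1}\,\hat\Gamma_{j-1}R,$$
and $\phi=\varphi(R^h)^{-1}$ sends $1$ to $p^{-d}=p^{1-r}$. This proves (b).

Other choices of generators for the cyclic groups change these formulas only by units. ∎

## 4. The cyclic summands

What remains is elementary algebra. Fix $n$ and $\alpha$, and put
$$G_j=\mathrm{TR}^j_{\alpha^{(n-j)}},\qquad r_j=\min(j,|\alpha^{(n-j)}|+1).$$
Gerhardt's recursion produces at stage $j$ a list of $j$ pairs $(l,k)$. For each pair write $g=l-k$. Stage 1 is the single pair $(\max(0,r_1),0)$. To pass from stage $j-1$ to stage $j$, put $r=r_j$ and apply the following rules to the old list.

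1. Replace each pair having $k\ge r$ by $(l,\min(l,k-r))$.
2. If $r\ge1$, number the pairs having $k<r$ so that $g_1\ge\dots\ge g_s$. Replace them by $(\min(j,r+g_1),0)$ and the pairs $(L_i,L_i)$ for $2\le i\le s$, where
$$L_i=g_i+\max\big(k_i,\ \min_{v<i}k_v\big).$$
3. Append $(0,0)$.

Every list contains a pair with $k=0$. So in rule 2 we have $s\ge1$ and $\min_i k_i=0$.

This is the recursion of [G, §6], read with the summands indexed by increasing $k$ at each stage, as [G, Proposition 4.2] requires. Her two cases for $l_{m,j}$ are the two possible values of the maximum in $L_i$. Her case $w=j-1$ is the case $r\le0$.

**Theorem 5** ([G, Theorem 1.2]). *The group $G_j$ is a direct sum of cyclic groups $\mathbb Z/p^l$, one for each pair $(l,k)$ at stage $j$. On that summand, $\hat\Gamma_j$ has kernel of order $p^k$.*

*Proof.* We induct on $j$. The case $j=1$ is contained in Theorem 1.

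Embed $\mathbb Z/p^j$ in $\mathbb Q/\mathbb Z$ by $1\mapsto p^{-j}$, so that $\hat\Gamma_j$ becomes a character $\chi_j$ of $G_j$. Write $\chi=\chi_{j-1}$ and $r=r_j$. After rescaling $\chi_j$ by a unit, Theorem 1 says:

- If $r\le0$, then $G_j=G_{j-1}$ and $\chi_j=p^{-r}\chi$.
- If $r\ge1$, then $\chi_j$ is the first coordinate on
$$G_j=\{(y,x)\in\mathbb Q/\mathbb Z\times G_{j-1}:\ p^jy=0,\ p^ry=\chi(x)\}.$$

In particular, $p^jG_j=0$ for all $j$. The case $r\le0$ gives rules 1 and 3 at once, so assume $r\ge1$.

Choose the generator $x$ of each summand of $G_{j-1}$ so that $\chi(x)=p^{-g}$. Write $G_{j-1}=H\oplus K$, where $H$ collects the summands with $k\ge r$, and $K$ has generators $x_1,\dots,x_s$ numbered as in rule 2.

*The summands of rule 1.* A generator $x$ of $H$ lifts to $(p^{-g-r},x)$. Since $g+r\le l<j$, this lift lies in $G_j$ and has order $p^l$. These lifts split the projection $G_j\to H$ and contribute the pairs $(l,k-r)$. The complementary summand is $N=\{(y,x)\in G_j:x\in K\}$.

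*The first summand of rule 2.* Since $l_1<g_1+r$, the element $z=(p^{-g_1-r},x_1)$ has the same order as its first coordinate. Let $Z$ be the subgroup of $\langle z\rangle$ killed by $p^j$. Then $Z\subset N$, and $Z$ has order $p^{\min(j,r+g_1)}$. Every element of $\chi_j(N)$ is killed by both $p^j$ and $p^{r+g_1}$. So $\chi_j$ maps $Z$ isomorphically onto $\chi_j(N)$, and
$$N\cong Z\oplus\ker(\chi|_K),$$
with $\chi_j$ zero on the second summand.

*The remaining summands.* Suppose $s\ge2$. In any element of $\ker(\chi|_K)$, the coefficient of $x_1$ is divisible by $p^{g_1-g_2}$. We may therefore replace $x_1$ by $x_1'=p^{g_1-g_2}x_1$ without changing the kernel.

Now $\chi(x_1')=\chi(x_2)$, and these two generators have orders $p^{g_2+k_1}$ and $p^{g_2+k_2}$. Replace one of maximal order by $x_1'-x_2$. The decomposition is still direct, and the new summand lies in the kernel and has order $p^{L_2}$. The other generator has $g=g_2$ and $k=\min(k_1,k_2)$.

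Repeating this step with $x_3,\dots,x_s$ splits off summands of orders $p^{L_3},\dots,p^{L_s}$. The one generator left at the end, which is $x_1$ if $s=1$, has $k=\min_ik_i=0$. It contributes the zero summand of rule 3. ∎
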